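# Uniformly commensurated subfactors.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P\subseteq M$ be II$_1$ factors with $P'\cap M=\mathbb C$, the index being finite or not. Suppose a group $\Gamma$ of automorphisms of $M$ moves $P$ a bounded distance, in the sense that the span of $P\gamma(P)$ has dimension at most $k$ over $P$ for all $\gamma$. We show that a subgroup of index bounded in terms of $k$ preserves, up to unitary conjugacy, a subfactor commensurable with $P$. This is a subfactor form of the theorem of Schlichting and Bergman–Lenstra. For a group of unitaries, we show that the algebra it generates intertwines into the normaliser algebra of such a subfactor. We also characterise the quasi-regular inclusions which are crossed products by groups up to finite index. The proofs use a sunflower argument for bimodules.

## 1 Introduction

Let $H$ be a subgroup of a group $G$, and let $\Gamma$ be a group of automorphisms of $G$ for which the indices $[H:H\cap\gamma(H)]$ are bounded. Schlichting [S] and Bergman and Lenstra [BL] showed that $H$ is then commensurable with a $\Gamma$-invariant subgroup. In particular, if each double coset $HgH$ consists of boundedly many cosets, then $H$ is commensurable with a normal subgroup. Wagner [W] gave a version for other algebraic structures.

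Both hypotheses make sense for a subfactor $P\subseteq M$. The number of cosets in $HgH$ becomes the dimension over $P$ of the bimodule generated by an element of $M$. Inclusions in which $L^2(M)$ is a direct sum of finite bimodules are called quasi-regular. They are studied in [ILP] and [PSV] as quantum Hecke pairs. At one extreme all the irreducible summands have dimension one, and $M$ is a twisted crossed product of $P$ by a group ([C]). We ask whether bounded dimension already forces such a group to be present. To our knowledge this has not been answered before.

The group-theoretic proofs intersect many conjugates of $H$, using
$$[H:H\cap H'\cap H'']\le[H:H\cap H']\,[H:H\cap H''].$$
No such inequality holds for subfactors, whose intersections were analysed by Jones and Xu in [JX]. For instance, let an infinite triangle group act outerly on $M$. The fixed point algebras of the three generating reflections have index 2 and meet pairwise in finite index, but their common intersection has infinite index. We will show that the theorem survives nonetheless.

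Fix an inclusion $P\subseteq M$ of II$_1$ factors with $P'\cap M=\mathbb C$. A *$K$-neighbour* of $P$ is a subfactor $Qe\subseteq eMe$, where $Q\subseteq P$ is irreducible with $[P:Q]\le K$ and $e$ is a minimal projection in $Q'\cap M$. The projection allows us to move up from $P$ as well as down. If $P\subseteq A\subseteq M$ with $[A:P]\le K$, a downward basic construction gives the neighbour $Qe=eAe$. For a neighbour $A\subseteq eMe$, we write $\mathcal N(A)$ for the von Neumann algebra generated by its unitary normaliser in $eMe$.

Given $k\geq 1$, we always put
$$n=\lfloor 2\log_2k\rfloor+1,\qquad K=k^{2n},$$
so that $2^{n/2}>k$. A bar over a set denotes its closed linear span in $L^2(M)$.

**Theorem 1.0.1.** *For every $k$ there is a number $c(k)$ with the following property. Suppose a group $\Gamma$ acts on $M$ and $\dim_P\overline{P\gamma(P)}\le k$ for all $\gamma\in\Gamma$. Then there are a $K$-neighbour $A$ of $P$ and a subgroup $\Gamma_0$ of index at most $c(k)$ such that $\gamma(A)$ is unitarily conjugate to $A$ for all $\gamma\in\Gamma_0$.*

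This says nothing about inner automorphisms. For those we use Popa's intertwining relation $\prec_M$, recalled in 2.2.

**Theorem 1.0.2.** *Let $\mathcal G$ be a group of unitaries in $M$ with $\dim_P\overline{PuP}\le k$ for all $u\in\mathcal G$. Then $\mathcal G''\prec_M\mathcal N(A)$ for some $K$-neighbour $A$ of $P$.*

**Theorem 1.0.3.** *Suppose $P\subseteq M$ is quasi-regular. The following are equivalent.*

*a) The irreducible $P$–$P$ sub-bimodules of $L^2(M)$ have bounded statistical dimension.*

*b) For some neighbour $A\subseteq eMe$ of $P$, the twisted crossed product $\mathcal N(A)$ has finite index in $eMe$.*

*If $k$ is a bound in a), then $A$ may be taken to be a $K$-neighbour.*

For groups one can take $\Gamma_0=\Gamma$. We do not know whether this is so for subfactors. Our proof gives no explicit value for $c(k)$.

The method is as follows. For a family of bimodules $X$ of bounded dimension, the summands of $X\otimes\bar X$ are divided into a common kernel and varying petals, as in the sunflower lemma of Erdős and Rado [ER]. The kernel is an intermediate subfactor. Once it is split off, what remains of $X$ is either invertible or makes dimensions grow geometrically under tensor products. The hypotheses rule out the growth.

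## 2 Background.

### 2.1 Bimodules.

We refer to [B] and [LR] for the facts below. A bimodule over two II$_1$ factors is *finite* if its left and right dimensions are finite. It is then a finite sum of irreducibles. We write $XY$ for the relative tensor product and $\bar X$ for the conjugate. We write $X\le Y$ when $X$ is isomorphic to a sub-bimodule of $Y$. Frobenius reciprocity holds for finite bimodules.

The statistical dimension $d$ is additive and multiplicative. For irreducible $X$, $d(X)^2$ is the product of the left and right dimensions. So $d(X)\le k$ for any $X$ whose left and right dimensions are at most $k$. A finite bimodule $X$ has at most $d(X)$ irreducible summands.

We call $X$ *invertible* if $d(X)=1$, that is, if it is a Morita equivalence. By Jones' theorem [J], any other nonzero $X$ has $d(X)\ge\sqrt2$.

For $Q\subseteq P$ put $\iota_Q={}_PL^2(P)_Q$. Every irreducible finite $P$–$R$ bimodule $X$ has the form $\iota_Q\theta$, with $\theta$ invertible and $Q\subseteq P$ irreducible of index $d(X)^2$. To see this, amplify $R$ until the left dimension of $X$ is 1. We say that such a $Q$ is *associated* with $X$.

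**Definition 2.1.1.** A pair $(Q_1,Q_2)$ of irreducible finite index subfactors of $P$ *covers* a $P$–$P$ bimodule $X$ if the restriction ${}_{Q_1}X_{Q_2}=\bar\iota_{Q_1}X\iota_{Q_2}$ has an invertible sub-bimodule.

We need the following rigidity theorem.

**Theorem 2.1.2** (Izumi and Kosaki [IK]). *Let $B$ be a finite $P$–$P$ bimodule. Up to isomorphisms fixing $P$ pointwise, there are only finitely many irreducible extensions $P\subseteq A$ with ${}_PL^2(A)_P\cong B$.*

In [IK] this is stated as finiteness of the number of equivalence classes of Q-systems on a given object. It concerns only the tensor category generated by $B$, so it does not depend on the separability of $P$.

### 2.2 Intertwining.

Let $D\subseteq M$ and $N\subseteq eMe$ be von Neumann subalgebras. One writes $D\prec_M N$ if $L^2(M)e$ contains a nonzero $D$–$N$ sub-bimodule of finite dimension over $N$.

**Theorem 2.2.1** (Popa [P, Section 2]; see [V, Section 3] for several algebras). *Let $\mathcal G$ be a group of unitaries in $M$. Let $N_l\subseteq e_lMe_l$ be a family of subalgebras with $\mathcal G''\not\prec_M N_l$ for every $l$. Then there is a net $(u_i)$ in $\mathcal G$ with $\|E_{N_l}(xu_iy)\|_2\to0$ for all $l$, all $x\in e_lM$ and all $y\in Me_l$.*

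## 3 Generalities.

### 3.1 Multiplication.

The first lemma is well known (compare [PP], [ILP]).

**Lemma 3.1.1.** *Let $A\subseteq eMe$ be an irreducible subfactor and $B\subseteq fMf$ a subfactor. Let $X\subseteq eL^2(M)f$ be a nonzero finite $A$–$B$ bimodule, with orthonormal right $B$-basis $\xi_1,\dots,\xi_s$.*

*a) The $\xi_j$ lie in $M$, and $\sum\xi_j\xi_j^*$ is a positive multiple of $e$. In particular $X\cap M$ is dense in $X$.*

*b) For any closed left $B$-submodule $Y\subseteq fL^2(M)$, multiplication extends to a bounded map $X\otimes_BY\to L^2(M)$.*

*c) If $A=B=P$ and $X$ has right dimension $r$, the projection $e_X$ onto $X$ satisfies $\|e_X(x)\|\le\sqrt r\,\|x\|$ for $x\in M$.*

*Proof.* The element $\sum\xi_j\xi_j^*$ of $L^1(M)$ does not depend on the basis. For a unitary $v\in A$, the $v\xi_j$ form another basis. So the sum commutes with $A$, and a) follows.

Put $p_j=E_B(\xi_j^*\xi_j)$. Then $X\otimes_BY\cong\bigoplus p_jY$, and multiplication is the map $(y_j)\mapsto\sum\xi_jy_j$. This proves b).

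In c), taking the trace gives $\sum\xi_j\xi_j^*=r$. We have $e_X(x)=\sum\xi_jE_P(\xi_j^*x)$. The row $(\xi_j)$ has norm $\sqrt r$. By Bessel's inequality, the column $(E_P(\xi_j^*x))$ has norm at most $\|x\|$. $\square$

**Remark 3.1.2.** Suppose $B$ is irreducible too. Applying a) to $X^*$ gives $\eta_j\in X\cap M$ with $\sum\eta_j^*\eta_j=cf$ for some $c>0$. In particular, the map in b) is nonzero when $Y\ne0$.

**Lemma 3.1.3.** *Let $X$ be an irreducible finite $P$–$R$ bimodule. Let $\mathcal K$ be a set of classes of irreducible $P$–$P$ bimodules, containing the trivial one and closed under conjugation. Let $B$ be the sum of the isotypic components of $X\bar X$ belonging to $\mathcal K$. Suppose that every irreducible common to $BB$ and $X\bar X$ belongs to $\mathcal K$.*

*Then there is an irreducible extension $P\subseteq A$ with $L^2(A)\cong B$ such that $X\cong\iota V$, where $\iota={}_PL^2(A)_A$ and $V$ is an irreducible $A$–$R$ bimodule.*

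*Proof.* Let $P_1$ be the commutant of the right action on $X$. Then $P\subseteq P_1$ is irreducible and $X\bar X\cong L^2(P_1)$.

Put $A=B\cap P_1$. It is self-adjoint and weakly closed, it contains $P$, and it is dense in $B$. By 3.1.1 b), a product of two elements of $A$ lies in a quotient of $BB$, hence in $B$. So $A$ is an intermediate subfactor, and we take $V={}_AX_R$. $\square$

### 3.2 Invertible bimodules and normalisers.

**Lemma 3.2.1.** *Let $A\subseteq eMe$ and $B\subseteq fMf$ be irreducible subfactors with $tr(e)=tr(f)$. Every invertible $A$–$B$ sub-bimodule $\theta\subseteq eL^2(M)f$ equals $\overline{Av}$, where $vv^*=e$, $v^*v=f$ and $vBv^*=A$.*

*Proof.* The left and right dimensions of $\theta$ are reciprocal. Passing to $\theta^*$ if necessary, we may assume that the left dimension is at least 1.

Choose a projection $q\in B$ such that $\theta q$ has left dimension 1. There are then an isomorphism $\alpha:qBq\to A$ and a vector $\xi$ generating $\theta q$ over $A$, with $\xi x=\alpha(x)\xi$ for $x\in qBq$.

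Now $\xi\xi^*$ commutes with $A$, so $\xi$ is a multiple of a partial isometry $v$ with $vv^*=e$. Since $v^*v\le q\le f$ and the traces agree, $v^*v=q=f$. $\square$

Let $Q_1,Q_2\subseteq P$ be irreducible of finite index. Choose finite orthonormal Pimsner–Popa bases [PP] with
$$P=\sum_s Q_1a_s=\sum_t b_tQ_2,\qquad a_1=b_1=1.$$

If $f$ is a nonzero projection in $Q_2'\cap M$, then $\sum b_tfb_t^*$ commutes with $P$ and dominates $f$. So it is a scalar, at least 1. For $f=1$ this scalar is $[P:Q_2]$. Hence $Q_2'\cap M$ contains at most $[P:Q_2]$ mutually orthogonal nonzero projections. The same holds for $Q_1$.

Let $E=E_{Q_1,Q_2}$ be the projection of $L^2(M)$ onto the closed span of its invertible $Q_1$–$Q_2$ sub-bimodules. It commutes with every $Q_1$–$Q_2$ bimodule map. Define a positive operator $T=T_{Q_1,Q_2}$ on $L^2(M)$ by
$$T\xi=\sum_{s,t}a_s^*\,E(a_s\xi b_t)\,b_t^*.$$

**Lemma 3.2.2.** *Let $X\subseteq L^2(M)$ be an irreducible finite $P$–$P$ bimodule covered by $(Q_1,Q_2)$. Then $T$ commutes with $e_X$ and acts on $X$ as a scalar which is at least 1.*

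*Proof.* For $x\in P$ we have $a_sx=\sum_{s'}E_{Q_1}(a_sxa_{s'}^*)a_{s'}$. It follows that $T$ commutes with the left action of $P$. The right action is treated in the same way.

The projection $e_X$ commutes with $E$ and with both actions of $P$, hence with $T$. So $T$ is a scalar on $X$. Finally $T\ge E$, and $Ee_X\neq0$ because $X$ is covered. $\square$

**Lemma 3.2.3.** *There are finitely many neighbours $A_l=Q_1e_l$ and elements $x_l\in e_lM$, $y_l\in Me_l$ such that*
$$\langle Tz,z\rangle\le\sum_l\|E_{\mathcal N(A_l)}(x_lzy_l)\|_2^2\qquad(z\in M).$$

*Proof.* We have $\langle Tz,z\rangle=\sum_{s,t}\|E(a_szb_t)\|_2^2$, so it is enough to bound $\|Ez\|_2^2$ in this way.

Write $1=\sum e=\sum f$ as sums of minimal projections in $Q_1'\cap M$ and $Q_2'\cap M$ respectively. The range of $E$ is the direct sum of the spaces $\mathcal H_{e,f}$, where $\mathcal H_{e,f}$ is spanned by the invertible sub-bimodules of $eL^2(M)f$.

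Suppose $\mathcal H_{e,f}\neq0$, and put $N=\mathcal N(Q_1e)$. Fix one invertible $\theta_0\subseteq\mathcal H_{e,f}$. By 3.1.2 there are $\eta_j\in\theta_0\cap M$ with $\sum\eta_j^*\eta_j=cf$.

For any other invertible $\theta\subseteq\mathcal H_{e,f}$, the product $\theta\eta_j^*$ lies in the image of $\theta\bar\theta_0$ in $L^2(eMe)$. This image is an invertible $Q_1e$–$Q_1e$ bimodule, so it lies in $L^2(N)$ by 3.2.1. Thus $\xi\eta_j^*\in L^2(N)$ for all $\xi\in\mathcal H_{e,f}$, and
$$\langle z,\xi\rangle=c^{-1}\sum_j\langle E_N(ez\eta_j^*),\xi\eta_j^*\rangle,\qquad \sum_j\|\xi\eta_j^*\|_2^2=c\|\xi\|_2^2 .$$
By the Cauchy–Schwarz inequality, the projection of $z$ onto $\mathcal H_{e,f}$ has squared norm at most $c^{-1}\sum_j\|E_N(ez\eta_j^*)\|_2^2$. $\square$

## 4 Families of bimodules of bounded dimension.

In 4.1 and 4.2, $\mathcal U$ is an ultrafilter on a set $I$, and "for almost all $i$" refers to $\mathcal U$.

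### 4.1 The kernel.

**Proposition 4.1.1.** *Let $(X_i)_{i\in I}$ be irreducible finite $P$–$R$ bimodules with $d(X_i)\le b$. There is an irreducible extension $P\subseteq A$ such that, with $\iota={}_PL^2(A)_A$, the following hold.*

*a) For almost all $i$ we have $X_i\cong\iota V_i$ with $V_i$ irreducible. In particular $d(\iota)\le b$.*

*b) If $W$ is any fixed irreducible finite bimodule whose right algebra is $A$, then $WV_i$ is irreducible for almost all $i$.*

*Proof.* Let $\mathcal K$ be the set of classes of irreducibles $Z$ with $Z\le X_i\bar X_i$ for almost all $i$. It contains the trivial class and is closed under conjugation. It is finite, since each $X_i\bar X_i$ has at most $b^2$ irreducible summands.

Let $B_i$ be the part of $X_i\bar X_i$ belonging to $\mathcal K$. The multiplicities are bounded, so $B_i$ is isomorphic to a fixed bimodule $B$ for almost all $i$.

The bimodule $BB$ has finitely many irreducible summands. Each one outside $\mathcal K$ is absent from $X_i\bar X_i$ for almost all $i$. So Lemma 3.1.3 applies for almost all $i$, and gives extensions $P\subseteq A_i$ with $L^2(A_i)\cong B$. By 2.1.2, almost all of them are isomorphic over $P$ to a single one, $A$. This proves a). Note that $\iota\bar\iota\cong B$.

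Let $Z$ be a nontrivial irreducible finite $A$–$A$ bimodule, and suppose that $Z\le V_i\bar V_i$ for almost all $i$. Then for almost all $i$,
$$B\oplus\iota Z\bar\iota\;\le\;\iota V_i\bar V_i\bar\iota\;\cong\;X_i\bar X_i .$$
The bimodule $\iota Z\bar\iota$ does not depend on $i$, so all its summands belong to $\mathcal K$. Hence $B\oplus\iota Z\bar\iota\le B_i\cong B$, which is impossible.

So every such $Z$ is absent from $V_i\bar V_i$ for almost all $i$. Applying this to the finitely many nontrivial summands of $\bar WW$, we get
$$\dim\mathrm{End}(WV_i)=\dim\mathrm{Hom}(\bar WW,V_i\bar V_i)=1$$
for almost all $i$. $\square$

### 4.2 Growth of dimension.

The product $X_{i_1}\cdots X_{i_n}$ may have small summands even when every $V_i$ is large, because the kernels lying between consecutive factors can cause cancellation. We deal with this by computing the kernels from right to left, and then choosing the indices from left to right.

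**Theorem 4.2.1.** *Let $(X_i)_{i\in I}$ be nonzero finite $P$–$P$ bimodules with $d(X_i)\le k$. There is a finite set $\mathcal Q$ of irreducible subfactors of $P$, of index at most $K$, such that at least one of the following holds.*

*a) Some pair from $\mathcal Q$ covers almost all the $X_i$.*

*b) Every $J\in\mathcal U$ contains $i_1,\dots,i_n$ such that all irreducible summands of $X_{i_1}\cdots X_{i_n}$ have $d\ge2^{n/2}$.*

*Proof.* We define finite sets $\mathcal L_0,\dots,\mathcal L_n$ of irreducible bimodules with left algebra $P$, such that $d\le k^m$ on $\mathcal L_m$. Put $\mathcal L_0=\{L^2(P)\}$.

Given $\kappa\in\mathcal L_m$, the bimodule $X_i\kappa$ has dimension at most $k^{m+1}$. So its number of irreducible summands takes one value $s$ for almost all $i$. List the summands in any order, and apply 4.1.1 to each of the $s$ resulting families. For almost all $i$ this gives
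$$X_i\kappa\;\cong\;\bigoplus_{l=1}^s\iota_{\kappa,l}\,V_{i,\kappa,l}.\tag{1}$$
Let $\mathcal L_{m+1}$ consist of the $\iota_{\kappa,l}$ with $\kappa\in\mathcal L_m$. Let $\mathcal Q$ consist of one subfactor associated with each member of $\mathcal L_0\cup\dots\cup\mathcal L_n$.

Suppose a) fails. By Frobenius reciprocity, $V_{i,\kappa,l}\le\bar\iota_{\kappa,l}X_i\kappa$. If $V_{i,\kappa,l}$ is invertible, the subfactors associated with $\iota_{\kappa,l}$ and $\kappa$ therefore cover $X_i$. So for almost all $i$, every $V_{i,\kappa,l}$ has $d\ge\sqrt2$.

We now choose $i_1,\dots,i_j\in J$, by induction on $j$, so that

$(*_j)$ for each $\iota\in\mathcal L_{n-j}$, all irreducible summands of $X_{i_1}\cdots X_{i_j}\iota$ have $d\ge2^{j/2}$.

For $j=0$ there is nothing to prove. Assume $(*_j)$ with $j<n$, and put $Y=X_{i_1}\cdots X_{i_j}$.

There are finitely many triples $(\kappa,l,W)$ with $\kappa\in\mathcal L_{n-j-1}$ and $W$ an irreducible summand of $Y\iota_{\kappa,l}$. By 4.1.1 b), we can choose $i=i_{j+1}\in J$ so that, for all of these triples,

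- the decomposition (1) holds,
- $d(V_{i,\kappa,l})\ge\sqrt2$, and
- $WV_{i,\kappa,l}$ is irreducible.

By (1), the bimodules $WV_{i,\kappa,l}$ are all the irreducible summands of $YX_i\kappa$. Each has dimension at least $2^{j/2}\sqrt2$, which proves $(*_{j+1})$. Finally, $(*_n)$ is statement b). $\square$

**Corollary 4.2.2.** *Let $(X_i)_{i\in I}$ be finite $P$–$P$ bimodules with $d(X_i)\le k$. Suppose that every product of $n$ of them, with repetitions allowed, has an irreducible summand with $d\le k$. Then there are finitely many pairs of subfactors of index at most $K$ such that each $X_i$ is covered by one of these pairs.*

*Proof.* For each pair of subfactors of index at most $K$, consider the set of $i$ for which it does not cover $X_i$. If the conclusion fails, these sets have the finite intersection property, so they lie in an ultrafilter. For that ultrafilter, both alternatives of 4.2.1 are false. $\square$

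### 4.3 A uniform bound.

**Proposition 4.3.1.** *In 4.2.2, suppose also that the left and right dimensions of the $X_i$ are at most $k$. Then the number of pairs may be bounded by a number $r(k)$ depending only on $k$.*

*Proof.* Suppose not. For each $m$, choose a factor $P_m$ and such a family, indexed by $I_m$, which cannot be covered by $m$ pairs. Fix a free ultrafilter $\omega$ on $\mathbb N$, and let $P=\prod_\omega P_m$ be the tracial ultraproduct.

Call a subfactor *internal* if it is an ultraproduct of subfactors of bounded index. Call a bimodule *internal* if it is an ultraproduct of bimodules with bounded left and right dimensions.

Ultraproducts of such bimodules commute with sums, conjugates and tensor products, and dimensions pass to the limit. For inclusions $P_m\subseteq D_m$, averaging over the unitary groups of the $P_m$ gives
$$P'\cap\textstyle\prod_\omega D_m=\prod_\omega(P_m'\cap D_m).$$
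So the intertwiner spaces between internal bimodules are the ultraproducts of the intertwiner spaces.

It follows that summands of internal bimodules are internal. It follows also that irreducibility and the relation $\le$ hold in the ultraproduct exactly when they hold for $\omega$-almost all $m$. The same is true of invertibility, because $d$ takes no value in $(1,\sqrt2)$.

Put $I=\prod I_m$, and for $i\in I$ let $X_i$ be the corresponding internal bimodule. Consider internal subfactors whose components are irreducible of index at most $K$. No finite set of pairs of these covers all the $X_i$, since for large $m$ we may choose $i(m)\in I_m$ escaping the $m$-th components of the pairs. So there is an ultrafilter $\mathcal U$ on $I$ for which each such pair fails to cover almost all $X_i$.

Now run the proof of 4.2.1. In each use of 4.1.1 the bimodules are internal, and so are the $B_i$. The hypothesis of 3.1.3 then holds for $\omega$-almost all components. Hence each $A_i$ is an ultraproduct of intermediate subfactors, and we take $A$ to be one of the $A_i$.

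By induction, the members of $\mathcal L_0,\dots,\mathcal L_n$ are internal, and their components satisfy the same dimension bounds. So $\mathcal Q$ may be chosen among the internal subfactors just described, and alternative a) fails.

Alternative b) fails too. Every product $X_{i_1}\cdots X_{i_n}$ has an irreducible summand with $d\le k$, obtained by choosing one in each component. This is a contradiction. $\square$

## 5 Proofs of the theorems.

### 5.1 Automorphisms.

*Proof of Theorem 1.0.1.* Let $X_\gamma=\overline{P\gamma(P)}$, with $x\cdot\xi\cdot y=x\xi\gamma(y)$ for $x,y\in P$. Its left dimension is at most $k$. Its right dimension is the left dimension of $X_{\gamma^{-1}}$, so it is at most $k$ as well.

By 3.1.1 b), $\xi\otimes\eta\mapsto\xi\gamma(\eta)$ is a bounded bimodule map on $X_\gamma X_\delta$. Its range contains $P\,\gamma\delta(P)$, so $X_{\gamma\delta}\le X_\gamma X_\delta$. By induction,
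$$X_{\gamma_1\cdots\gamma_n}\le X_{\gamma_1}\cdots X_{\gamma_n}.$$
Proposition 4.3.1 now gives at most $r(k)$ pairs $(Q_1,Q_2)$, of index at most $K$, covering all the $X_\gamma$.

For irreducible subfactors $A\subseteq eMe$ and $B\subseteq fMf$, write $A\sim B$ if $eL^2(M)f$ contains an invertible $A$–$B$ sub-bimodule. This relation is reflexive and symmetric, and it is transitive by 3.1.2. The group $\Gamma$ permutes its classes.

For each of our pairs, fix decompositions $1=\sum e=\sum f$ into minimal projections of $Q_1'\cap M$ and $Q_2'\cap M$. Each decomposition has at most $K$ terms. If $(Q_1,Q_2)$ covers $X_\gamma$, we cut an invertible $Q_1$–$\gamma(Q_2)$ sub-bimodule of $L^2(M)$ by $e$ on the left and by $\gamma(f)$ on the right. The result is nonzero for some $e$ and $f$, and then
$$Q_1e\sim\gamma(Q_2f).$$
For fixed $Q_1,Q_2,e,f$, the set of $\gamma$ satisfying this is either empty or a coset of the stabiliser of the class of $Q_2f$. So $\Gamma$ is a union of at most $c(k)=r(k)K^2$ cosets of such stabilisers.

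By B. H. Neumann's lemma [N], if a group is a union of $s$ cosets of subgroups, one of the subgroups has index at most $s$. We obtain a $K$-neighbour $A=Q_2f$ and a subgroup $\Gamma_0$ of index at most $c(k)$ with $\gamma(A)\sim A$ for all $\gamma\in\Gamma_0$. Since $tr(\gamma(f))=tr(f)$, Lemma 3.2.1 gives a partial isometry conjugating $\gamma(A)$ onto $A$. We extend it to a unitary of $M$. $\square$

### 5.2 Groups of unitaries.

*Proof of Theorem 1.0.2.* Put $H_u=\overline{PuP}$. Since $H_u^*=H_{u^*}$, both dimensions of $H_u$ are at most $k$.

Suppose that $\mathcal G''\not\prec_M\mathcal N(A)$ for every $K$-neighbour $A$. By 2.2.1 and 3.2.3 there is a net $(u_i)_{i\in I}$ in $\mathcal G$ with
$$\langle T_{Q_1,Q_2}u_i,u_i\rangle\to0\tag{2}$$
for all irreducible $Q_1,Q_2\subseteq P$ of index at most $K$. Let $\mathcal U$ be an ultrafilter containing the tails of the net.

For almost all $i$ we can write $H_{u_i}=X_{i,1}\oplus\dots\oplus X_{i,s}$, with irreducible summands and with $s\le k$ independent of $i$. Let $L$ be the set of $l$ with $\lim_{\mathcal U}\|e_{X_{i,l}}u_i\|_2>0$. It is not empty. Put
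$$X_i=\bigoplus_{l\in L}X_{i,l},\qquad x_i=e_{X_i}u_i .$$
Then $\lim_{\mathcal U}\|u_i-x_i\|_2=0$, and $\|x_i\|\le\sqrt k$ by 3.1.1 c).

Suppose a pair $(Q_1,Q_2)$ of index at most $K$ covered almost all $X_i$. Then, for some fixed $l\in L$, it would cover almost all $X_{i,l}$. Lemma 3.2.2 would give
$$\langle T_{Q_1,Q_2}u_i,u_i\rangle\ge\|e_{X_{i,l}}u_i\|_2^2$$
for almost all $i$, contradicting (2). So alternative b) of 4.2.1 holds. We apply it to
$$J=\{i:\|u_i-x_i\|_2<(nk^{n/2})^{-1}\}$$
and obtain $i_1,\dots,i_n$.

Put $u=u_{i_1}\cdots u_{i_n}\in\mathcal G$ and $x=x_{i_1}\cdots x_{i_n}$. A telescoping sum gives $\|u-x\|_2<1$.

By 3.1.1 b), $x$ lies in a quotient of $X_{i_1}\cdots X_{i_n}$, all of whose irreducible summands have $d>k$. On the other hand $u$ lies in $H_u$, all of whose irreducible summands have $d\le k$. So $x$ is orthogonal to $u$, and $\|u-x\|_2\ge1$. This contradiction proves the theorem. $\square$

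### 5.3 Quasi-regular inclusions.

*Proof of Theorem 1.0.3.* Assume a), with bound $k$, and consider the family of all irreducible sub-bimodules of $L^2(M)$. By 3.1.1 b) and 3.1.2, a tensor product of $n$ of them admits a nonzero bimodule map into $L^2(M)$. So it has a summand with $d\le k$.

By 4.2.2, the family is covered by finitely many pairs of index at most $K$. By 3.2.2, the sum of the corresponding operators $T$ is at least 1 on $L^2(M)$. Lemma 3.2.3 then gives finitely many $K$-neighbours $A_l$ and elements $x_l,y_l$ with
$$1\le\sum_l\|E_{\mathcal N(A_l)}(x_luy_l)\|_2^2$$
for every unitary $u\in M$. By 2.2.1, $M\prec_MN$, where $N=\mathcal N(A)\subseteq eMe$ for one of these neighbours $A$.

The projection onto an $M$–$N$ sub-bimodule of $L^2(M)e$ is right multiplication by a projection in $N'\cap eMe=\mathbb Ce$. Hence $L^2(M)e$ itself has finite dimension over $N$, and $[eMe:N]<\infty$. This proves b).

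Conversely assume b), with $A=Qe$ and $N=\mathcal N(A)$. The space $L^2(eMe)$ is a direct sum of finite $A$–$A$ bimodules. For each finite sub-bimodule $Y$, the projection onto $\overline{YN}$ lies in $A'\cap\langle eMe,e_N\rangle$.

This algebra is finite dimensional. Indeed the expectation onto $eMe$ maps it to the scalars, and that expectation satisfies the Pimsner–Popa inequality. The projections onto the $\overline{YN}$ increase to 1, so $\overline{YN}=L^2(eMe)$ for some $Y$.

Thus $L^2(eMe)$ is spanned by the bimodules $Yv$, with $v$ in the normaliser of $A$. It follows that all its irreducible sub-bimodules have $d\le d(Y)$.

Let $X\subseteq L^2(M)$ be an irreducible $P$–$P$ bimodule, and let $(b_t)$ be a basis of $P$ over $Q$ as in 3.2. The sum $\lambda=\sum b_teb_t^*$ is a nonzero scalar, and for $\xi\in X$ we have
$$\xi=\lambda^{-2}\sum_{t,t'}b_t\,e(b_t^*\xi b_{t'})e\,b_{t'}^* .$$
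So $\xi\mapsto e\xi e$ is a nonzero $Q$–$Q$ bimodule map from $X$ to $L^2(eMe)$. Hence ${}_QX_Q$ has an irreducible summand $Z$ with $d(Z)\le d(Y)$. By Frobenius reciprocity $X\le\iota_QZ\bar\iota_Q$, and therefore
$$d(X)\le[P:Q]\,d(Y).$$
This proves a). $\square$
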